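\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of local vanishing for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\tilde X\to X$ be a strong log resolution of a toric variety, with reduced exceptional divisor $E$. We give a short proof of the theorem of Shen, Venkatesh and Vo on the vanishing and non-vanishing of $R^if_*\Omega^p_{\tilde X}(\log E)$. On a toric resolution of a simplicial affine toric variety, the bundle of log $p$-forms is a direct sum of line bundles. This turns the theorem into an elementary statement about simplicial complexes with at most $p$ vertices, and it also determines every graded piece of the higher direct images.
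\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the local vanishing theorem of Shen, Venkatesh and Vo \cite{SVV}. By a \textit{log resolution} of a complex variety $X$ we mean a proper birational morphism $f:\tilde X\to X$ from a smooth variety such that, if $Z\subset X$ is the locus where $f^{-1}$ is undefined, then $E=f^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossing divisor. It is \textit{strong} if $Z$ is the singular locus of $X$. The empty set is given codimension $\infty$. The theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{SVV}}]\label{thm:strong}
Suppose that $X$ is a complex affine toric variety of dimension $n$ whose singular locus has codimension $c$, and that $f:\tilde X\to X$ is a strong log resolution, with $E$ as above.
\begin{enumerate}
\item Assume that $X$ is simplicial.
  \begin{enumerate}[(a)]
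  \item If $p<c$, then $R^if_*\Omega^p_{\tilde X}(\log E)=0$ for all $i>0$.
  \item If $c\le p\le n$, then $R^if_*\Omega^p_{\tilde X}(\log E)=0$ whenever $0<i<c-1$ or $i>p-1$, while
  \[ R^{c-1}f_*\Omega^p_{\tilde X}(\log E)\neq 0. \]
  \end{enumerate}
\item Assume that $X$ is not simplicial. Then $R^if_*\Omega^1_{\tilde X}(\log E)$ is nonzero for $i=1$ and zero for $i>1$.
\end{enumerate}
\end{theorem}

\noindent The bound $p\le n$ is implicit in \cite{SVV}, since there are no nonzero $p$-forms for $p>n$.

Theorem \ref{thm:strong} contains the vanishing of $R^{n-1}f_*\Omega^1_{\tilde X}(\log E)$ for toric varieties, proved earlier by Musta\c{t}\u{a}, Olano and Popa \cite[Theorem C]{MOP}. The same sheaves enter the definition of $k$-rational singularities given by Friedman and Laza \cite{FL}, and the theorem is used in \cite{SVV2} to study higher rationality for toric varieties.

As in \cite{SVV}, the work lies in a statement about toric log resolutions, which need not be strong.

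\begin{theorem}[{\cite[Theorem 1.2]{SVV}}]\label{thm:toric}
Suppose that $X$ is the $n$-dimensional affine toric variety of a cone $\sigma$, and that $\pi:Y\to X$ is a log resolution given by a fan $\Sigma$ subdividing $\sigma$. Write $Z$ for the locus where $\pi^{-1}$ is undefined, and put $E=\pi^{-1}(Z)_{\mathrm{red}}$ and $c=\codim_XZ$.
\begin{enumerate}
\item Assume that $X$ is simplicial.
  \begin{enumerate}[(a)]
  \item If $p<c$, then $R^i\pi_*\Omega^p_Y(\log E)=0$ for all $i>0$.
  \item If $c\le p\le n$, then $R^i\pi_*\Omega^p_Y(\log E)=0$ whenever $0<i<c-1$ or $i>p-1$, while
  \[ R^{c-1}\pi_*\Omega^p_Y(\log E)\neq 0. \]
  \end{enumerate}
\item Assume that $X$ is not simplicial. Then $R^i\pi_*\Omega^1_Y(\log E)$ is nonzero for $i=1$ and zero for $i>1$.
\end{enumerate}
\end{theorem}

\noindent We pass from Theorem \ref{thm:toric} to Theorem \ref{thm:strong} in the same way as \cite{SVV}. Every toric variety has a strong log resolution given by a subdivision of its fan \cite[Theorem 11.2.2]{CLS}. For any variety, the sheaves $R^if_*\Omega^p_{\tilde X}(\log E)$ are the same for all strong log resolutions $f$ \cite[Lemma 1.6]{MP}. So we may take $f$ to be toric, and then Theorem \ref{thm:toric} applies with $Z$ the singular locus.

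The proof of Theorem \ref{thm:toric}(1) in \cite{SVV}, the only one we know of, resolves $\Omega^p_Y(\log E)$ by a complex of iterated residues and compares its direct image with the Ishida complex of $X$ (for later work on that complex, see \cite{KV}). The exactness of these two complexes comes from a double induction on quotients of a Koszul complex. We replace all of this with two observations. First, when the rays of $\sigma$ are linearly independent, the residue map on $1$-forms is diagonal in a dual basis, so $\Omega^p_Y(\log E)$ is a direct sum of line bundles. Second, the cohomology of these line bundles is the same in a degree $u$ and in its positive multiples, so by finite generation it lives in degrees $u\in\sigma^\vee$. In those degrees it is the reduced cohomology of a simplicial complex with at most $p$ vertices, and the theorem follows by counting vertices. The rationality of toric singularities is not needed as an input.

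Both observations have precedents. Decompositions of toric logarithmic tangent sheaves appear in work of Napame \cite[Section 3]{Nap}, and our splitting can also be read off from the Klyachko filtrations in \cite[Theorem 1.1]{Nap}. Comparing a degree with its multiples is the method by which Musta\c{t}\u{a} \cite[Section 2]{Mus} and Fujino \cite{Fuj} prove toric vanishing theorems. Our contribution is to combine the two in order to compute $R^i\pi_*\Omega^p_Y(\log E)$. The resulting formula, Corollary \ref{cor:formula}, is similar in form to Hochster's formula for Stanley--Reisner rings \cite{Hoc}. Part (2) already has a short proof, and there we keep the residue argument of \cite{MOP} and \cite[Section 3]{SVV} with small changes.

\textbf{Outline of the paper.} Section \ref{sec:prelim} fixes notation and collects textbook facts. Section \ref{sec:line} computes the cohomology of the line bundles that we need. Parts (2) and (1) of Theorem \ref{thm:toric} are then proved in Sections \ref{sec:two} and \ref{sec:one}.

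\section{Preliminaries}\label{sec:prelim}

From now on we work in the setting of Theorem \ref{thm:toric}, and we write $[m]=\{1,\dots,m\}$. Since $X$ is affine, for a coherent sheaf $\mathcal F$ on $Y$ the sheaf $R^i\pi_*\mathcal F$ is the one associated to the module $H^i(Y,\mathcal F)$. Since $\pi$ is proper, this module is finitely generated.

\subsection{Remarks about toric resolutions}

Let $N$ be the lattice with $\sigma\subset N\otimes\mathbb R$ and let $M=\Hom(N,\mathbb Z)$, so that the coordinate ring of $X$ is $\CC[\sigma^\vee\cap M]$. Let $v_1,\dots,v_r$ be the primitive generators of the rays of $\Sigma$, numbered so that $v_1,\dots,v_k$ generate the rays of $\sigma$. Let $D_1,\dots,D_r$ be the corresponding invariant prime divisors on $Y$. The exceptional ones are those with index greater than $k$, so $E=D_{k+1}+\dots+D_r$. For $I\subset[k]$ we put $D_I=\sum_{j\in I}D_j$.

Because $\Sigma$ is smooth, the collection
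\[ K=\{F\subset[r] : \text{the $v_j$ with $j\in F$ generate a cone of $\Sigma$}\} \]
is a simplicial complex. For $S\subset[r]$, let $K_S=\{F\in K:F\subset S\}$. We write $\tC^\bullet$ and $\tH^\bullet$ for reduced simplicial cochains and cohomology with coefficients in $\CC$. Thus $\tC^{i-1}$ has a basis indexed by the simplices with $i$ vertices, including the empty simplex when $i=0$. The \textit{full simplex} on a set $S$ consists of all subsets of $S$. Its reduced cohomology is zero, except that $\tH^{-1}=\CC$ when $S=\emptyset$.

\begin{remark}\label{rmk:c}
Let $\tau$ be a face of $\sigma$, with affine open set $U_\tau\subset X$ and orbit $O(\tau)$ of codimension $\dim\tau$. The fan of $\pi^{-1}(U_\tau)$ consists of the cones of $\Sigma$ inside $\tau$, so $\pi$ is an isomorphism over $U_\tau$ exactly when $\tau\in\Sigma$. The invariant open set $X\setminus Z$ contains $O(\tau)$ if and only if it contains $U_\tau$. Hence $Z$ is the union of the orbits $O(\tau)$ with $\tau\notin\Sigma$. If $\sigma$ is simplicial, its faces correspond to the subsets of $[k]$, and we obtain
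\begin{equation}\label{eq:c}
c=\min\{|J| : J\subset[k],\ J\notin K\}\ \ge 2.
\end{equation}
\end{remark}

\begin{remark}\label{rmk:demazure}
The cohomology of an invariant divisor $A=\sum_{j=1}^ra_jD_j$ is graded by $M$. By a formula going back to Demazure (see \cite[Theorem 9.1.3]{CLS}), for $u\in M$ and $i\ge0$ we have
\begin{equation}\label{eq:demazure}
H^i(Y,\cO_Y(A))_u\cong\tH^{i-1}(K_S),\quad\text{where } S=\{j\in[r]:\langle u,v_j\rangle<-a_j\}.
\end{equation}
For completeness, here is a proof. Let $F_1,\dots,F_t$ be the maximal simplices of $K$, which index an affine cover of $Y$, and form the double complex
\[ B^{a,b}=\bigoplus_{\alpha_0<\dots<\alpha_a}\tC^{b-1}\big(K_{S\cap F_{\alpha_0}\cap\dots\cap F_{\alpha_a}}\big),\qquad a,b\ge0. \]
For $F\in K$, the complex $K_{S\cap F}$ is a full simplex, and $S\cap F=\emptyset$ exactly when $\chi^u$ is a section of $\cO_Y(A)$ on the chart of $F$. So cohomology in the $b$-direction leaves only the degree $u$ part of the \v{C}ech complex of $\cO_Y(A)$, at $b=0$. In the $a$-direction, each $G\in K_S$ contributes the unreduced cochain complex of the full simplex on the nonempty set $\{\alpha:G\subset F_\alpha\}$. So cohomology in that direction leaves only $\tC^{\bullet-1}(K_S)$, at $a=0$, and \eqref{eq:demazure} follows.
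\end{remark}

\subsection{Log differentials and residues}

Residues will be needed only for $1$-forms.

\begin{remark}\label{rmk:residue}
Put $D=D_1+\dots+D_r$ and $V=M\otimes\CC$. The map $u\mapsto d\chi^u/\chi^u$ gives an isomorphism $V\otimes\cO_Y\cong\Omega^1_Y(\log D)$, and $d\chi^u/\chi^u$ has residue $\langle u,v_j\rangle$ along $D_j$ \cite[Section 4.3]{Ful}. In local coordinates adapted to $D$, one passes from the standard basis of $\Omega^1_Y(\log D)$ to that of $\Omega^1_Y(\log E)$ by replacing $dy/y$ with $dy$ for each coordinate $y$ that defines one of $D_1,\dots,D_k$. We therefore have an exact sequence
\begin{equation}\label{eq:residue}
0\to\Omega^1_Y(\log E)\to V\otimes\cO_Y\xrightarrow{\Res}\bigoplus_{j=1}^k\cO_{D_j}\to0,
\end{equation}
in which $\Res(e\otimes g)=\big(\langle e,v_j\rangle\,g|_{D_j}\big)_{j\in[k]}$.
\end{remark}

\section{Line bundles on toric resolutions}\label{sec:line}

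In this section $\sigma$ need not be simplicial. For $u\in M$, set
\[ J_u=\{j\in[k]:\langle u,v_j\rangle=0\}. \]

\begin{lemma}\label{lem:line}
For every $I\subset[k]$, $u\in M$ and $i\ge0$, we have
\[ H^i(Y,\cO_Y(-D_I))_u\cong
\begin{cases}
\tH^{i-1}(K_{I\cap J_u}) & \text{if } u\in\sigma^\vee,\\
0 & \text{if } u\notin\sigma^\vee.
\end{cases} \]
In particular, if $I\in K$, then $H^i(Y,\cO_Y(-D_I))=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Write $H=H^i(Y,\cO_Y(-D_I))$. By \eqref{eq:demazure}, we have $H_u\cong\tH^{i-1}(K_{S(u)})$, where
\[ S(u)=(I\cap J_u)\cup\{j\in[r]:\langle u,v_j\rangle<0\}. \]
If $u\in\sigma^\vee$, then $S(u)=I\cap J_u$, because every $v_j$ lies in $\sigma$.

If $u\notin\sigma^\vee$, choose $v\in\sigma$ with $\langle u,v\rangle<0$. As $H$ is a finitely generated graded $\CC[\sigma^\vee\cap M]$-module, the degrees in which it is nonzero lie in finitely many translates of $\sigma^\vee$, and $\langle\,\cdot\,,v\rangle$ is bounded below on these. Hence $H_{\ell u}=0$ for large integers $\ell$. But $S(\ell u)=S(u)$ for all $\ell\ge1$, so $H_u\cong H_{\ell u}=0$.

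Finally, if $I\in K$, then each $K_{I\cap J_u}$ is a full simplex, which gives the last assertion.
\end{proof}

\section{Proof of (2) in Theorem \ref{thm:toric}}\label{sec:two}

This part uses Lemma \ref{lem:line} only for $|I|\le1$.

\begin{proof}[Proof of (2) in Theorem \ref{thm:toric}]
By Lemma \ref{lem:line}, the sheaves $\cO_Y$ and $\cO_Y(-D_j)$, for $j\in[k]$, have no higher cohomology. The same then holds for their quotient $\cO_{D_j}$. So \eqref{eq:residue} shows that $H^i(Y,\Omega^1_Y(\log E))=0$ for $i>1$, and that $H^1(Y,\Omega^1_Y(\log E))$ is the cokernel of the $M$-graded map
\[ V\otimes H^0(Y,\cO_Y)\to\bigoplus_{j=1}^kH^0(D_j,\cO_{D_j}). \]
The torus has a dense orbit in $Y$ and in each $D_j$, so the functions of degree $0$ on these varieties are the constants. In degree $0$ the map is therefore
\[ V\to\CC^k,\qquad e\mapsto(\langle e,v_1\rangle,\dots,\langle e,v_k\rangle). \]
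Its rank is $\dim\sigma$, which is less than $k$ because $\sigma$ is not simplicial. Hence the cokernel is nonzero.
\end{proof}

\section{Proof of (1) in Theorem \ref{thm:toric}}\label{sec:one}

Assume now that $\sigma$ is simplicial, that is, $v_1,\dots,v_k$ are linearly independent. Choose a basis $e_1,\dots,e_n$ of $M\otimes\mathbb Q$ with $\langle e_a,v_j\rangle=\delta_{aj}$ for all $a\in[n]$ and $j\in[k]$.

\begin{lemma}\label{lem:split}
For every $p\ge0$, there is a torus equivariant isomorphism
\[ \Omega^p_Y(\log E)\cong\bigoplus_{P\subset[n],\ |P|=p}\cO_Y(-D_{P\cap[k]}). \]
\end{lemma}

\begin{proof}
The map $\Res$ in \eqref{eq:residue} sends $\sum_ae_a\otimes g_a$ to $(g_1|_{D_1},\dots,g_k|_{D_k})$. Its kernel is thus
\[ \Omega^1_Y(\log E)=\bigoplus_{a=1}^k\cO_Y(-D_a)\,e_a\ \oplus\bigoplus_{a=k+1}^n\cO_Y\,e_a, \]
where the forms $e_a$ are torus invariant. Now take the $p$-th exterior power.
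\end{proof}

Lemmas \ref{lem:line} and \ref{lem:split} together give the cohomology in every degree.

\begin{corollary}\label{cor:formula}
The module $H^i(Y,\Omega^p_Y(\log E))$ is zero in degrees $u\notin\sigma^\vee$, and for $u\in\sigma^\vee\cap M$ we have
\begin{equation}\label{eq:formula}
H^i(Y,\Omega^p_Y(\log E))_u\cong\bigoplus_{P\subset[n],\ |P|=p}\tH^{i-1}(K_{P\cap J_u}).
\end{equation}
\end{corollary}

\begin{proof}[Proof of (1) in Theorem \ref{thm:toric}]
We begin with the vanishing. Let $i>0$. Each summand in \eqref{eq:formula} has the form $\tH^{i-1}(K_S)$, with $S\subset[k]$ and $|S|\le p$.
\begin{itemize}
\item Suppose that $i<c-1$. The group $\tH^{i-1}(K_S)$ depends only on the simplices with at most $i+1$ vertices. By \eqref{eq:c}, every subset of $S$ with at most $i+1$ elements lies in $K$. So the group is the same as for the full simplex on $S$, and it is zero.
\item Suppose that $i\ge p$. Either $K_S$ has no simplex with $i$ vertices, or $S$ itself is such a simplex and $K_S$ is full. In both cases $\tH^{i-1}(K_S)=0$.
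\end{itemize}
This proves the vanishing in (b). It also proves (a), since for $p<c$ every $i>0$ satisfies $i<c-1$ or $i\ge p$.

For the non-vanishing, let $c\le p\le n$. By \eqref{eq:c}, there is a set $J\subset[k]$ with $c$ elements that is not in $K$, while all its proper subsets are. Then $K_J$ is the boundary of a $(c-1)$-dimensional simplex, so $\tH^{c-2}(K_J)\cong\CC$. Choose $P$ with $J\subset P\subset[n]$ and $|P|=p$, and let $u\in M$ be a positive multiple of $\sum_{a\in[k]\setminus J}e_a$. Then $u\in\sigma^\vee$ and $P\cap J_u=J$. By \eqref{eq:formula}, we conclude that $H^{c-1}(Y,\Omega^p_Y(\log E))_u\ne0$.
\end{proof}

We close by noting that the same argument gives a little more than the theorem.

\begin{remark}
The last paragraph of the proof used only that $J$ is minimal under inclusion among the subsets of $[k]$ not in $K$. By Remark \ref{rmk:c}, such sets correspond to the irreducible components of $Z$, and $|J|$ is the codimension of the component. Hence, for simplicial $X$, every irreducible component of $Z$, say of codimension $b$, forces
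\[ R^{b-1}\pi_*\Omega^p_Y(\log E)\neq0\quad\text{for } b\le p\le n. \]
For non-simplicial $X$, Lemma \ref{lem:line} still holds, but the basis $e_1,\dots,e_n$ used in Lemma \ref{lem:split} does not exist. The obstruction is the cokernel of $V\to\CC^k$, which is the degree $0$ part of $H^1(Y,\Omega^1_Y(\log E))$ found in Section \ref{sec:two}.
\end{remark}

\end{document}
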